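# Beyond the exponent 1/3 for SL(2,Z)-orbits in the plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

The group $\Gamma={\rm SL}(2,\mathbf Z)$ acts linearly on the column vectors of $\mathbf R^2$. Fix a point $\mathbf x$ whose slope $\xi=x_1/x_2$ is irrational, so that its orbit is dense. We ask how close $\gamma\mathbf x$ can come to a prescribed target $\mathbf y$ when the size of $\gamma\in\Gamma$ is restricted. Vectors and matrices are measured by the largest absolute value $|\cdot|$ of their entries.

**Definition.** The exponent $\mu(\mathbf x,\mathbf y)$ is the supremum of the $\mu$ such that $|\gamma\mathbf x-\mathbf y|\le|\gamma|^{-\mu}$ for infinitely many $\gamma\in\Gamma$. The uniform exponent $\hat\mu(\mathbf x,\mathbf y)$ is the supremum of the $\mu$ such that the system $|\gamma|\le T$, $|\gamma\mathbf x-\mathbf y|\le T^{-\mu}$ is solvable for every large $T$. For an irrational number $\alpha$, we write $\omega(\alpha)\in[1,+\infty]$ for the supremum of the $w$ such that $|q\alpha-p|\le q^{-w}$ for infinitely many integer pairs $(p,q)$ with $q\ge1$.

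Our starting point is the work of Laurent and Nogueira [7]. They showed that the two exponents equal $1$ and $1/\omega(\xi)$ at the origin, and that
$$
\mu(\mathbf x,\mathbf y)=\frac{\omega(\xi)}{\omega(\xi)+1},\qquad \hat\mu(\mathbf x,\mathbf y)=\frac1{\omega(\xi)+1}\tag{1.1}
$$
when $\mathbf y\ne\mathbf 0$ has a rational direction. For a target with irrational slope $\eta$, they proved that
$$
|\gamma\mathbf x-\mathbf y|\le c(\mathbf x,\mathbf y)\,|\gamma|^{-1/3}\tag{1.2}
$$
has infinitely many solutions, so that $\mu(\mathbf x,\mathbf y)\ge1/3$, and that
$$
\hat\mu(\mathbf x,\mathbf y)\ge\frac{\omega(\eta)+1}{2(2\omega(\eta)+1)\,\omega(\xi)}\ge\frac1{4\omega(\xi)}.\tag{1.3}
$$
In the other direction, their Theorem 3 states that if $\omega(\eta)=1$, then
$$
\mu(\mathbf x,\mathbf y)\le 1/2\quad\text{for almost all }\mathbf y\text{ on the line }\mathcal L_\eta=\mathbf R\binom\eta1.\tag{1.4}
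$$

We improve (1.2) and (1.3). Our first result holds at every point of $\mathcal L_\eta$.

**Theorem 1.** *Let $\mathbf x$ and $\mathbf y$ have irrational slopes $\xi$ and $\eta$.*

(i) *Unless $\xi$ and $\eta$ both have bounded partial quotients,*
$$
\liminf_{|\gamma|\to\infty}|\gamma|^{1/3}\,|\gamma\mathbf x-\mathbf y|=0 .
$$

(ii) *We have*
$$
\mu(\mathbf x,\mathbf y)\ge\frac{\rho}{2\rho+1},\qquad\text{where}\quad\rho=\max\left(\frac{\omega(\xi)+1}2,\ \sqrt{\frac{\omega(\eta)+1}2}\right).
$$
*In particular $\mu(\mathbf x,\mathbf y)>1/3$ unless $\omega(\xi)=\omega(\eta)=1$.*

(iii) *If $\omega(\xi)\ge2$, then $\mu(\mathbf x,\mathbf y)\ge1/2$.*

Formulas involving an infinite value of $\omega$ are read as limits. The second result needs no Diophantine condition on either slope.

**Theorem 2.** *Let $\mathbf x$ have irrational slope $\xi$, and let $\eta$ be any irrational number.*

(i) *For $1/3\le\mu<2/5$, the set of $\mathbf y\in\mathcal L_\eta$ with $\mu(\mathbf x,\mathbf y)\le\mu$ has Hausdorff dimension at most $(8\mu-2)/(3\mu)$. Thus $\mu(\mathbf x,\mathbf y)>1/3$ outside a subset of $\mathcal L_\eta$ of dimension at most $2/3$, and*
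$$
\mu(\mathbf x,\mathbf y)\ge 2/5\quad\text{for almost all }\mathbf y\in\mathcal L_\eta .
$$

(ii) *If $\omega(\eta)=1$, then almost all $\mathbf y\in\mathcal L_\eta$ satisfy*
$$
\mu(\mathbf x,\mathbf y)\ge\min\left(\frac12,\ \frac{4\omega(\xi)}{5(\omega(\xi)+1)}\right).
$$

By (1.4), the last inequality is an equality almost everywhere when $\omega(\xi)\ge5/3$. We next turn to uniform approximation.

**Theorem 3.** *Let $\mathbf x$ and $\mathbf y$ have irrational slopes $\xi$ and $\eta$. Then*
$$
\hat\mu(\mathbf x,\mathbf y)\ge\min\left(\frac14,\ \frac1{\omega(\xi)+1}\right)\tag{1.5}
$$
*and*
$$
\hat\mu(\mathbf x,\mathbf y)\ge\frac1{\omega(\xi)+1}\,\max\left(\frac47,\ \frac{\omega(\eta)+1}{2\omega(\eta)+1}\right).\tag{1.6}
$$

The bound (1.6) contains (1.3), and it exceeds $1/(4\omega(\xi))$ whenever $\omega(\xi)$ is finite. Comparing Theorems 1 and 3 with (1.1) and (1.4), we obtain the exact worst case in two ranges.

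**Corollary.** *We have*
$$
\min_{\mathbf y\in\mathbf R^2}\mu(\mathbf x,\mathbf y)=\frac12\quad\text{if }\omega(\xi)\ge2,\qquad\qquad
\min_{\mathbf y\in\mathbf R^2}\hat\mu(\mathbf x,\mathbf y)=\frac1{\omega(\xi)+1}\quad\text{if }\omega(\xi)\ge3 .
$$

The second minimum is also attained at targets with irrational slope. Indeed the condition $\hat\mu(\mathbf x,\mathbf y)\le1/(\omega(\xi)+1)$ defines a $G_\delta$ set, which is dense by (1.1), while the rational directions form a meagre set.

Lower bounds for general lattices have been obtained through the horocycle flow by Maucourant and Weiss [8], Ghosh, Gorodnik and Nevo [4], and Kelmer [5]. For ${\rm SL}(2,\mathbf Z)$ and a fixed $\mathbf y\neq\mathbf 0$, Kelmer proves that $\hat\mu(\mathbf x,\mathbf y)\ge1/3$ for almost all $\mathbf x$. For almost all $\mathbf x$ and all $\mathbf y$ at once he obtains $1/5$, whereas (1.3) gives $1/4$ and (1.6) gives $2/7$. A statement about almost all points of the plane carries no information on a given target or a given line, which are our concern here.

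It is natural to expect that $\mu(\mathbf x,\mathbf y)\ge1/2$ and $\hat\mu(\mathbf x,\mathbf y)\ge1/(\omega(\xi)+1)$ for all pairs. We prove this only in the ranges of the Corollary. When $\omega(\xi)=\omega(\eta)=1$, we cannot show that the exceptional set in Theorem 2 is empty, even for $\mu=1/3$.

The paper is organized as follows. Section 2 describes arithmetic progressions contained in the orbit. The construction of [7] uses one such progression, and we recover it as Lemma 2. Lemma 3 relies on an estimate of Erdős [3] for gaps between primitive points, which Chalk and Erdős [2] applied to inhomogeneous approximation. A link between primitive points and the density of our orbits was established by Laurent [6]. We therefore claim no priority for the idea of Lemma 3, of which Theorem 1 (iii) is an immediate consequence. Theorem 1 is proved in Section 3. In Sections 4 and 5 we use many progressions at once, and prove Theorem 2 by a second moment estimate of large sieve type. In Sections 6 and 7 we let the progression depend on a second parameter. Theorem 3 then follows from a variant of the argument of Bambah and Chowla [1] on gaps between sums of two squares.

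After rescaling both points and, if necessary, changing $\gamma$ into $-\gamma$, we may assume that
$$
\mathbf x=\binom\xi1,\qquad\mathbf y=\lambda\binom\eta1,\qquad\lambda>0 .
$$
The constants implied by $\ll$, $\asymp$ and $O$ may depend on $\mathbf x$, $\mathbf y$ and on fixed exponents. In Sections 2 and 4 they are uniform for $\lambda$ in a compact subset of $(0,\infty)$.

## 2. Progressions in the orbit

For an integer vector $\mathbf p=\binom pq$, put $\theta(\mathbf p)=\det(\mathbf x,\mathbf p)=q\xi-p$. Let $p_k/q_k$ and $t_j/s_j$ be the convergents of $\xi$ and $\eta$, and write
$$
\mathbf p_k=\binom{p_k}{q_k},\qquad\mathbf s_j=\binom{t_j}{s_j},\qquad\theta_k=\theta(\mathbf p_k).
$$
In either sequence, two consecutive vectors form a basis of $\mathbf Z^2$. The $\theta_k$ alternate in sign, and
$$
\frac1{2q_{k+1}}\le|\theta_k|\le\frac1{q_{k+1}},\qquad\Big|\eta-\frac{t_j}{s_j}\Big|\le\frac1{s_js_{j+1}}.\tag{2.1}
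$$
Moreover $\omega(\xi)=\limsup\,(\log q_{k+1})/(\log q_k)$, and similarly for $\eta$.

**Lemma 1.** *Let $\mathbf p=\binom pq$, $\mathbf p'$, $\mathbf s=\binom ts$ and $\mathbf s'=\binom{t'}{s'}$ be integer vectors with $\det(\mathbf p,\mathbf p')=\det(\mathbf s,\mathbf s')=1$ and $s>0$. Put $\theta=\theta(\mathbf p)$ and $\theta'=\theta(\mathbf p')$. For $n\in\mathbf Z$, define $\gamma\in\Gamma$ by $\gamma\mathbf p=\mathbf s$ and $\gamma\mathbf p'=\mathbf s'+n\mathbf s$. Then the second coordinate of $\gamma\mathbf x$ is*
$$
z=\theta's-\theta(s'+ns).\tag{2.2}
$$
*If $z$ and $t/s$ are $O(1)$, then*
$$
|\gamma\mathbf x-\mathbf y|\ll|z-\lambda|+\Big|\eta-\frac ts\Big|+\frac{|\theta|}s,\qquad|\gamma|\ll\frac{|qz-s|}{|\theta|}+|q|+1.\tag{2.3}
$$

**Proof.** The identity $\mathbf x=\theta'\mathbf p-\theta\mathbf p'$ gives (2.2). Since $\det(\gamma\mathbf x,\mathbf s)=\theta$, the first coordinate of $\gamma\mathbf x$ is $(zt+\theta)/s$. This gives the first estimate. From $q\mathbf x-\mathbf p=\binom\theta0$ we get
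$$
\gamma\binom10=\frac{q\gamma\mathbf x-\mathbf s}\theta=\frac{qz-s}\theta\binom{t/s}1+\binom{q/s}0 .
$$
The other column of $\gamma$ is $\gamma\mathbf x-\xi\gamma\binom10$, and the second estimate follows. ∎

Thus, for given primitive vectors $\mathbf p$ and $\mathbf s$, the coordinate $z$ runs through a progression of difference $s|\theta|$.

**Lemma 2.** *If $s_j|\theta_k|\le1$, there is $\gamma\in\Gamma$ with*
$$
|\gamma|\ll q_{k+1}(q_k+s_j),\qquad0<|\gamma\mathbf x-\mathbf y|\ll\frac{s_j}{q_{k+1}}+\frac1{s_js_{j+1}} .
$$

**Proof.** Apply Lemma 1 with $\mathbf p=\mathbf p_k$ and $\mathbf s=\mathbf s_j$, choosing $n$ so that $0<z-\lambda\le s_j|\theta_k|$. ∎

**Lemma 3.** *For every large $k$, there is $\gamma\in\Gamma$ with*
$$
|\gamma|\ll q_k^2,\qquad0<|\gamma\mathbf x-\mathbf y|\ll\frac{\log q_k}{q_k}+\frac{q_k}{q_{k+1}} .
$$

**Proof.** We first find a primitive vector $\mathbf s=q_k\mathbf y+O(\log q_k)$. Let $H=\lceil\log q_k\rceil$, and take a square of $H\times H$ integer points $\binom ts$ around $q_k\mathbf y$. The number of these points whose coordinates share a prime factor $\ell\le H$ is at most
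$$
\sum_{\ell\le H}(H/\ell+1)^2\le H^2/2+O(H\log H).
$$
Each of the $H$ values of $s$ has $O(H/\log H)$ prime factors greater than $H$, and each such prime divides at most one value of $t$. These primes remove $O(H^2/\log H)$ more points. So a primitive point $\mathbf s$ remains when $k$ is large.

Apply Lemma 1 with this $\mathbf s$ and $\mathbf p=\mathbf p_k$. Choose $n$ so that $z\ne\lambda$ and $|z-s/q_k|\le s|\theta_k|$. Then $|q_kz-s|/|\theta_k|\le q_ks\ll q_k^2$. Both $s/q_k-\lambda$ and $t/s-\eta$ are $O((\log q_k)/q_k)$, and $s|\theta_k|\ll q_k/q_{k+1}$. We conclude by (2.3). ∎

## 3. Proof of Theorem 1

### 3.1. The case $\omega(\xi)\ge2$

Let $1<w<2$. There are infinitely many $k$ with $q_{k+1}\ge q_k^w$. For these, Lemma 3 gives $|\gamma|\ll q_k^2$ and $0<|\gamma\mathbf x-\mathbf y|\ll q_k^{1-w}$. The distances are positive and tend to zero, so infinitely many matrices occur. Hence $\mu(\mathbf x,\mathbf y)\ge(w-1)/2$. Letting $w\to2$ proves (iii), and also (i) and (ii) in this case.

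### 3.2. The case $\omega(\xi)<2$

**Lemma 4.** *Assume that $\omega(\xi)<2$. Let $1/3\le\mu<1/2$ and $r=\mu/(1-2\mu)$. Suppose that*
$$
|\gamma\mathbf x-\mathbf y|\gg|\gamma|^{-\mu}\quad\text{for all }\gamma\in\Gamma\text{ with }\gamma\mathbf x\ne\mathbf y.\tag{3.1}
$$
*Then $s_{j+1}\ll s_j^{2r^2-1}$ and $q_{k+1}\ll q_k^{2r-1}$.*

**Proof.** Put $\nu=1-2\mu$, so that $\mu=r\nu$ and $1/\nu=2r+1$. Write
$$
a_k=\log q_k,\qquad b_j=\log s_j,\qquad\sigma_k=a_k+a_{k+1},\qquad c_k=a_{k+1}-\mu\sigma_k .
$$
We only consider large indices. Then $a_k\le a_{k+1}\le2a_k$, whence
$$
\nu a_{k+1}\le c_k\le(2-3\mu)a_k\le a_k .
$$
If $b_j\le c_k$, the matrix of Lemma 2 has norm $\ll q_kq_{k+1}$, and (3.1) gives
$$
\frac{s_j}{q_{k+1}}+\frac1{s_js_{j+1}}\gg(q_kq_{k+1})^{-\mu}.
$$
Hence there is a constant $C\ge0$ such that
$$
b_j\le c_k-C\quad\Longrightarrow\quad b_j+b_{j+1}\le\mu\sigma_k+C.\tag{3.2}
$$
Let $j(k)$ be the largest $j$ with $b_j\le c_k-C$. Since $b_{j(k)+1}>c_k-C$, we deduce from (3.2) that
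$$
b_{j(k)}\le\mu\sigma_k-c_k+2C=a_k-\nu\sigma_k+2C.\tag{3.3}
$$

Given a large $j$, let $k$ be the least index with $b_j\le\nu a_{k+1}-C$. Then $j\le j(k)$ and $a_k\le(2r+1)b_j+O(1)$. By (3.3),
$$
\nu\sigma_k\le a_k-b_j+O(1)\le2rb_j+O(1).
$$
Inserting this in (3.2), we obtain the first claim:
$$
b_{j+1}\le(2r^2-1)b_j+O(1).\tag{3.4}
$$

Now let $k$ be any large index. By (3.4) and (3.3),
$$
c_k\le b_{j(k)+1}+C\le(2r^2-1)(a_k-\nu\sigma_k)+O(1).
$$
Adding $\mu\sigma_k-c_k=a_k-\nu\sigma_k$ to both sides gives $(\mu+2r^2\nu)\sigma_k\le2r^2a_k+O(1)$. As $\mu+2r^2\nu=r$, this reads $\sigma_k\le2ra_k+O(1)$, which is the second claim. ∎

If the lower limit in (i) is not zero, then (3.1) holds with $\mu=1/3$. Here $r=1$, so both slopes have bounded partial quotients. This proves (i).

For (ii), we may assume that $1/3\le\mu(\mathbf x,\mathbf y)<1/2$. Then (3.1) holds for every $\mu$ with $\mu(\mathbf x,\mathbf y)<\mu<1/2$. Lemma 4 gives $\omega(\xi)\le2r-1$ and $\omega(\eta)\le2r^2-1$, that is, $r\ge\rho$. Therefore $\mu=r/(2r+1)\ge\rho/(2\rho+1)$, and Theorem 1 follows.

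## 4. Covering a line by progressions

When the progression of Lemma 2 is too sparse, we replace $\mathbf s_j$ by many longer vectors with almost the same slope.

**Lemma 5.** *Fix a compact interval $I\subset(0,\infty)$ and $\varepsilon>0$. Let $j,k\ge1$, and let $\delta$ satisfy $s_j^2\le1/\delta\le s_js_{j+1}$. Put*
$$
Q=1/|\theta_k|,\qquad S=(Q/\delta)^{1/3},\qquad N=SQ\delta^2=(Q^4\delta^5)^{1/3}.
$$
*For all $\lambda\in I$ outside a set of measure $\ll\delta^{-\varepsilon}/N$, there is $\gamma\in\Gamma$ with*
$$
|\gamma|\ll Q\big(q_k+\min(S,\delta^{-5/6})\big),\qquad|\gamma\mathbf x-\mathbf y|\ll\delta.\tag{4.1}
$$

**Proof.** We may assume that $N$ exceeds a large constant. Then $Q\delta\ge1$ and $S\le Q$.

Suppose first that $s_j\le Q\delta$. Then $s_j^3\le Q\le S^3$ and $s_j\le\delta^{-1/2}$, so Lemma 2 gives (4.1) for every $\lambda\in I$.

From now on suppose that $s_j>Q\delta$. Then $Q\le\delta^{-3/2}$, and so $S\le\delta^{-5/6}$.

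*The family of progressions.* Put $M=S/s_j$ and $M'=Ss_j\delta$, so that $M\ge M'\ge N$. Let $\mathcal S$ be the set of primitive vectors
$$
\mathbf s=\binom ts=m\mathbf s_j+m'\mathbf s_{j-1},\qquad M<m\le2M,\quad1\le m'\le M',\quad\gcd(m,m')=1 .
$$
Summing over primes $\ell\le M'$, we see that the coprimality condition removes at most $\sum_\ell(M/\ell+1)M'/\ell\le MM'/2+O(M'\log M')$ pairs. So the cardinality $K$ of $\mathcal S$ satisfies $K\asymp MM'=S^2\delta$. Since $|t/s-t_j/s_j|=m'/(ss_j)$, every $\mathbf s\in\mathcal S$ satisfies
$$
S\le s\le3S,\qquad|\eta-t/s|\le2\delta.\tag{4.2}
$$
Set $H=S/(Q\delta)$ and $B=S^2/Q$. From $S\ge s_j>Q\delta$ and the definition of $S$, we have
$$
B^2=H\ge1,\qquad HS\delta=B,\qquad K/H\asymp N.\tag{4.3}
$$
Lemma 1, with $\mathbf p=\mathbf p_k$, attaches to each $\mathbf s\in\mathcal S$ a progression $z_{\mathbf s}+(s/Q)\mathbf Z$. If $\lambda\in I$ lies within $\delta$ of one of these progressions, then (4.1) follows from (2.3) and (4.2).

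*A counting function.* Fix a real Schwartz function $\phi$ such that $\phi\le0$ outside $[-1,1]$, $\hat\phi(0)>0$, and $\hat\phi$ has compact support. For instance, take $\phi(u)=(1-u^2)\psi(Au)^2$, where $\psi\ne0$ is a real Schwartz function with compactly supported Fourier transform and $A$ is large. By Poisson summation,
$$
F(\lambda):=\sum_{\mathbf s\in\mathcal S}\sum_{n\in\mathbf Z}\phi\Big(\frac{\lambda-z_{\mathbf s}-ns/Q}\delta\Big)
=\sum_{\mathbf s\in\mathcal S}\frac{Q\delta}s\sum_{h\in\mathbf Z}\hat\phi\Big(\frac{hQ\delta}s\Big)e^{2\pi ihQ(\lambda-z_{\mathbf s})/s}.
$$
If $\lambda\in I$ and $F(\lambda)>0$, then (4.1) is solvable. The terms with $h=0$ contribute a constant $F_0\asymp K/H\asymp N$. The other nonzero terms have $|h|\ll H$ and coefficients $O(1/H)$.

Fix a Schwartz function $W\ge0$ with $W\ge1$ on $I$ and $\hat W$ supported in $[-1,1]$. Expanding the square in $\int W|F-F_0|^2$, we find
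$$
\int_I|F-F_0|^2\,d\lambda\ll H^{-2}R.\tag{4.4}
$$
Here $R$ is the number of quadruples $(\mathbf s,\tilde{\mathbf s},h,\tilde h)$ with $\mathbf s,\tilde{\mathbf s}\in\mathcal S$, $0<|h|,|\tilde h|\ll H$ and
$$
|h/s-\tilde h/\tilde s|\le1/Q.\tag{4.5}
$$

*Counting the quadruples.* By (4.2) and (4.5), we have $|\tilde h-h\tilde s/s|\le3S/Q\le3$. Hence $|\tilde h|\le6|h|$, and there are $O(KH)$ quadruples with $\mathbf s=\tilde{\mathbf s}$.

If $\mathbf s\ne\tilde{\mathbf s}$, consider the integer vector
$$
\mathbf m=\binom{m_1}{m_2}=h\tilde{\mathbf s}-\tilde h\mathbf s .
$$
We have $|m_2|\le9B$ by (4.5), and $|m_1-\eta m_2|\ll HS\delta=B$ by (4.2). So the pair $(\mathbf s,\mathbf m)$ takes $O(KB^2)=O(KH)$ values. Fix one of them. The vectors $\mathbf s$ and $\tilde{\mathbf s}$ are not parallel, so
$$
\det(\mathbf s,\mathbf m)=h\det(\mathbf s,\tilde{\mathbf s})
$$
is a nonzero multiple of $h$. Its size is at most a fixed power of $1/\delta$, and the divisor bound leaves $O(\delta^{-\varepsilon})$ values of $h$. As $\mathbf s$ is primitive, the congruence $\tilde h\mathbf s\equiv-\mathbf m\pmod h$ determines $\tilde h$ modulo $h$. This leaves $O(1)$ values of $\tilde h$, and then $\tilde{\mathbf s}$ is determined.

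Thus $R\ll\delta^{-\varepsilon}KH$. By (4.3) and (4.4), the set of $\lambda\in I$ with $F(\lambda)\le0$ has measure
$$
\ll F_0^{-2}\,\delta^{-\varepsilon}K/H\ll\delta^{-\varepsilon}/N .\qquad∎
$$

## 5. Proof of Theorem 2

It suffices to consider $\lambda$ in a fixed compact interval $I\subset(0,\infty)$. We discard the countably many $\lambda$ for which $\mathbf y\in\Gamma\mathbf x$.

### 5.1. Arbitrary lines

By Theorem 1 (iii), we may assume that $q_{k+1}\le q_k^2$ for large $k$. Fix $\mu<\mu_1<\mu_2<2/5$. The set of $\lambda$ with $\mu(\mathbf x,\mathbf y)\le\mu$ is contained in the union of the sets
$$
E_n=\{\lambda\in I:\ |\gamma\mathbf x-\mathbf y|\ge n^{-1}|\gamma|^{-\mu_1}\text{ for all }\gamma\in\Gamma\},\qquad n\ge1 .
$$

We select the indices by interlacing, as in Section 5.1 of [7]. Put $r_j=s_j^{1/\mu_2}$. Infinitely many intervals $(q_k,q_{k+1}]$ contain some $r_j$. For such a $k$, take the largest such $j$, so that $q_k<r_j\le q_{k+1}<r_{j+1}$. The numbers $T=r_jq_{k+1}$ and $\delta=T^{-\mu_2}$ then satisfy
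$$
q_kq_{k+1}\le T\le q_{k+1}^2,\qquad s_j^2\le1/\delta\le s_js_{j+1}.
$$
In Lemma 5 we therefore have $T^{1/2}\le Q\ll T^{2/3}$ and $\delta^{-5/6}\le T^{1/3}$. Consequently the matrix in (4.1) has norm $\ll T$, and
$$
N\ge T^{(2-5\mu_2)/3}=\delta^{-(2-5\mu_2)/(3\mu_2)} .
$$

Fix $n$ and let $T$ be large. Every point of $I$ within $\delta$ of $E_n$ belongs to the exceptional set of Lemma 5. Otherwise some point of $E_n$ would admit a matrix with $|\gamma|\ll T$ and $|\gamma\mathbf x-\mathbf y|\ll T^{-\mu_2}$, which is impossible since $\mu_2>\mu_1$. Taking a maximal $\delta$-separated subset of $E_n$, we can thus cover $E_n$ by $O(\delta^{-1-\varepsilon}/N)$ intervals of length $2\delta$. This holds for arbitrarily small $\delta$, so
$$
\dim E_n\le1+\varepsilon-\frac{2-5\mu_2}{3\mu_2}=\frac{8\mu_2-2}{3\mu_2}+\varepsilon .
$$
Take the union over $n$, and let $\varepsilon\to0$ and $\mu_2\to\mu$. This gives the bound for the dimension. That bound is less than $1$ for every $\mu<2/5$, which completes the proof of (i).

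### 5.2. Lines with $\omega(\eta)=1$

Let $0<w<\min(\omega(\xi),5/3)$ and $0<\kappa<4/5$. There are infinitely many $k$ with $q_k\le Q^{1/w}$, where $Q=1/|\theta_k|$. For each of them, take the largest $j$ with $s_j^2\le Q^\kappa$, and put $\delta=s_j^{-2}$. Since $\omega(\eta)=1$, we have $\delta=Q^{-\kappa+o(1)}$.

In Lemma 5 we now have $S\le Q^{3/5}\le Q^{1/w}$ and $N\ge Q^{(4-5\kappa)/3}$. For small $\varepsilon$, the measure of the exceptional set tends to zero. So for almost every $\lambda\in I$, the system
$$
|\gamma|\ll Q^{1+1/w},\qquad|\gamma\mathbf x-\mathbf y|\ll Q^{-\kappa+o(1)}
$$
is solvable for infinitely many $k$. Hence $\mu(\mathbf x,\mathbf y)\ge\kappa w/(w+1)$. Letting $\kappa$ and $w$ tend to their upper limits proves (ii).

## 6. Approximants with two parameters

If $\mathbf s$ or $\mathbf p$ moves along an arithmetic progression, then (2.2) becomes, up to a small constant, a product of two shifted integers. We therefore need points of a shifted lattice near a short arc of a hyperbola.

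**Lemma 6.** *Let $H\ge1$, $H\ll U\ll H^2$ and $P\gg H^3$. For all real numbers $\alpha,\beta$, there exist $u\in\alpha+\mathbf Z$ and $v\in\beta+\mathbf Z$ with*
$$
0\le u-U\ll H,\qquad|uv-P|\ll P/H^2 .
$$
*The constants in the conclusion depend only on those in the hypothesis.*

**Proof.** Put $a_0=\lceil P/(UH)\rceil\asymp P/(UH)$ and $b_0=\lceil a_0U^2/P\rceil\ll U/H$. Write $a_0/b_0=a/b$ in lowest terms, and let $u_0=\sqrt{Pb/a}$. Then $U^2\le u_0^2\le U^2+P/a_0\le U^2+UH$, so that
$$
U\le u_0\le U+H,\qquad b\ll U/H .
$$
On $(\alpha+\mathbf Z)\times(\beta+\mathbf Z)$, the values of $au+bv$ fill a coset of $\mathbf Z$. Choose a value $2au_1$ with $0\le u_1-u_0<1/(2a)$. On the line $au+bv=2au_1$, the admissible $u$ form a progression of difference $b$, and
$$
uv-P=\frac P{u_0^2}\big(D^2-(u-u_1)^2\big),\qquad\text{where}\quad D=\sqrt{u_1^2-u_0^2}\ll\sqrt{U/a}.
$$
Choose $u$ in $[u_1+D,\,u_1+D+b)$. Then $0\le u-U\ll H+\sqrt U+U/H\ll H$, and
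$$
|uv-P|\le PU^{-2}(2Db+b^2).
$$
Finally $b^2\ll U^2/H^2$ and $D^2b^2\ll Ub\cdot b/a=Ub\,u_0^2/P\ll U^4/H^4$. ∎

In the rest of the paper, $\delta$ is a small positive number and $H=\delta^{-1/2}$. The index $j$ is defined by
$$
s_{j-1}s_j<1/\delta\le s_js_{j+1}.\tag{6.1}
$$
In particular $s_j\le1/\delta$ and $|\eta-t_j/s_j|\le\delta$.

**Lemma 7.** *Suppose that $s_j\ge\delta^{-3/4}$ and $q_ks_j\ge\delta^{-5/2}$. Then there is $\gamma\in\Gamma$ with*
$$
|\gamma|\ll q_k(q_{k-1}+\delta^{-1}),\qquad|\gamma\mathbf x-\mathbf y|\ll\delta.\tag{6.2}
$$
*The same conclusion holds under the sole assumption $q_k\ge\delta^{-7/4}$.*

**Proof.** In Lemma 1, take $\mathbf p=\mathbf p_{k-1}$ with a fixed $\mathbf p'$. Take $\mathbf s=\mathbf s_j+i\,\mathbf s_{j-1}$ and $\mathbf s'=\pm\mathbf s_{j-1}$, where $i\ge0$ is an integer. Put
$$
U=\frac{s_j}{s_{j-1}},\qquad P=\frac\lambda{s_{j-1}|\theta|},\qquad u=U+i,\qquad v=\frac{\theta'-n\theta}{|\theta|}.
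$$
Then (2.2) reads $z=\lambda uv/P+O(1/P)$. By (6.1) and the hypotheses,
$$
H\le s_j^2\delta\le U\le H^2,\qquad P\gg q_k/s_{j-1}\ge q_ks_j\delta\ge H^3 .
$$
Lemma 6 provides $i$ and $n$ with $0\le i\ll H$ and $|z-\lambda|\ll\delta$. For this choice,
$$
s=s_{j-1}u\ll s_j\le\frac1\delta,\qquad\Big|\frac ts-\frac{t_j}{s_j}\Big|=\frac i{ss_j}\ll\frac H{s_j^2}\le\delta,\qquad\frac{|\theta|}s\le\frac1{q_ks_j}\le\delta .
$$
Now (2.3) gives (6.2).

Assume instead that $q_k\ge\delta^{-7/4}$. If $s_j\ge\delta^{-3/4}$, the first part applies. Otherwise $s_j/q_k\le\delta$, and (6.2) follows from Lemma 2 with $k-1$ in place of $k$. ∎

**Lemma 8.** *Suppose that $\delta^{-1/2}\le q_{k+1}/q_k\le\delta^{-1}\le q_k$ and $q_{k+1}/s_j\ge\delta^{-3/2}$. Then there is $\gamma\in\Gamma$ with*
$$
|\gamma|\ll q_k^2\,\delta^{-1/2},\qquad|\gamma\mathbf x-\mathbf y|\ll\delta .
$$

**Proof.** This time take $\mathbf s=\mathbf s_j$ with a fixed $\mathbf s'$. Take $\mathbf p=\mathbf p_{k-1}-i\,\mathbf p_k$ and $\mathbf p'=\pm\mathbf p_k$, where $i\ge0$ is an integer. Put
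$$
U=-\frac{\theta_{k-1}}{\theta_k}\asymp\frac{q_{k+1}}{q_k},\qquad P=\frac\lambda{s_j|\theta_k|}\asymp\frac{q_{k+1}}{s_j},\qquad u=U+i,\qquad v=\frac{\theta_k}{|\theta_k|}\Big(n+\frac{s'}{s_j}\Big).
$$
Then $\theta=-\theta_ku$, and (2.2) again reads $z=\lambda uv/P+O(1/P)$. Lemma 6 provides $i$ and $n$ with $0\le i\ll H$ and $|z-\lambda|\ll\delta$.

As $u\asymp U$, we have $|\theta|\asymp1/q_k\le\delta$. Moreover $|q|=|q_{k-1}-iq_k|\ll Hq_k$ and $s_j\le q_k$. Both estimates now follow from (2.3). ∎

## 7. Proof of Theorem 3

### 7.1. The bound (1.5)

We prove an estimate valid at every scale.

**Proposition.** *Let $T$ be large, and define $k$ by $q_k^2\le T<q_{k+1}^2$. Put*
$$
L=\max(q_k,\,T/q_{k+1}),\qquad\delta=\max(T^{-1/4},\,L^{-1}).
$$
*Then there is $\gamma\in\Gamma$ with $|\gamma|\ll T$ and $|\gamma\mathbf x-\mathbf y|\ll\delta\log T$.*

**Proof.** Note that $\delta\to0$ as $T\to\infty$, and that $T\ge\delta^{-4}$. Let $j$ be given by (6.1).

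Suppose first that $T\ge q_kq_{k+1}$. Then $s_j\le1/\delta\le L=T/q_{k+1}$, and $s_j/q_{k+1}\le\delta^{-1}T^{-1/2}\le\delta$. Lemma 2 gives the result.

Suppose next that $T<q_kq_{k+1}$, so that $q_k=L\ge1/\delta$. If $q_{k+1}/q_k\ge1/\delta$, Lemma 3 gives the result. If Lemma 7 applies, we are also done, since the norm in (6.2) is $\ll q_k^2\le T$.

Lemma 7 applies when $q_k\ge\delta^{-7/4}$. It also applies when $q_k<\delta^{-7/4}$ and $q_ks_j\ge\delta^{-5/2}$, because these inequalities force $s_j\ge\delta^{-3/4}$. There remains the case
$$
q_{k+1}/q_k<\delta^{-1},\qquad q_k<\delta^{-7/4},\qquad q_ks_j<\delta^{-5/2}.
$$
Here
$$
\frac{q_{k+1}}{q_k}>\frac T{q_k^2}\ge\delta^{-1/2},\qquad\frac{q_{k+1}}{s_j}>\frac T{q_ks_j}\ge\delta^{-3/2}.
$$
So Lemma 8 applies, and its matrix has norm $\ll q_k^2\delta^{-1/2}\le\delta^{-4}\le T$. ∎

Theorem 3 is trivial when $\omega(\xi)=+\infty$, so let $w>\omega(\xi)$ be finite. For large $T$ we have $q_{k+1}\le q_k^w$, and hence
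$$
L^{w+1}\ge q_k^w\cdot T/q_{k+1}\ge T .
$$
The Proposition gives $\hat\mu(\mathbf x,\mathbf y)\ge\min(1/4,\,1/(w+1))$. Letting $w\to\omega(\xi)$ proves (1.5).

### 7.2. The bound (1.6)

Let $\kappa=4/7$, or let $\kappa=(w'+1)/(2w'+1)$ for some finite $w'>\omega(\eta)$. In both cases, (6.2) is solvable whenever $\delta$ is small and $\delta\ge q_k^{-\kappa}$. For $\kappa=4/7$, this is Lemma 7. In the other case $s_j\le s_{j-1}^{w'}$, so (6.1) gives $s_j\le\delta^{-w'/(w'+1)}\le q_k\delta$, and Lemma 2 applies with the index $k-1$.

Let $w>\omega(\xi)$ and let $T$ be large. Define $k$ by $q_{k-1}q_k\le T<q_kq_{k+1}$. Then
$$
T^{1/(w+1)}\le q_k\le T^{w/(w+1)} .
$$
The number $\delta=T^{-\kappa/(w+1)}$ satisfies $\delta\ge q_k^{-\kappa}$ and $q_k/\delta\le T$. So (6.2) yields a matrix with $|\gamma|\ll T$ and $|\gamma\mathbf x-\mathbf y|\ll\delta$. Therefore $\hat\mu(\mathbf x,\mathbf y)\ge\kappa/(w+1)$. We obtain (1.6) by letting $w\to\omega(\xi)$ and, when $\omega(\eta)$ is finite, $w'\to\omega(\eta)$. When $\omega(\eta)$ is infinite, the maximum in (1.6) equals $4/7$. This completes the proof of Theorem 3.
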